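\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\infnorm}[1]{\left\Vert #1 \right\Vert_\infty}
\newcommand{\intdist}[1]{\left\vert\left\langle #1
    \right\rangle\right\vert}
\newcommand{\hdim}{\dim_{\mathrm{H}}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Badly approximable linear forms by counting]{A counting proof
  of the Jarn\'ik--Schmidt theorem over a field of formal series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Kristensen's theorem that the badly
  approximable $m \times n$ matrices of Laurent series over a finite
  field form a set of Hausdorff dimension $mn$. The proof rests on one
  exact formula for the average size of the kernel of a linear map. It
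  uses no games, geometry of numbers or dynamics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{F}$ be a finite field with $k$ elements, and let
$\mathcal{L} = \mathbb{F}((X^{-1}))$. If $X^r$ is the highest power of
$X$ occurring in $x \in \mathcal{L}$, we put $\norm{x} = k^r$, and we
put $\norm{0} = 0$. This absolute value is non-Archimedean. We write
$I = \{x \in \mathcal{L} : \norm{x} < 1\}$. For a vector or a matrix
over $\mathcal{L}$, the largest absolute value of an entry is denoted
by $\infnorm{\cdot}$, and distances are measured in this norm. For
$\mathbf{x} \in \mathcal{L}^n$, let
\begin{displaymath}
  \intdist{\mathbf{x}} = \min_{\mathbf{p} \in \mathbb{F}[X]^n}
  \infnorm{\mathbf{x} - \mathbf{p}}.
\end{displaymath}
Fix positive integers $m$ and $n$, and regard $\mathcal{L}^{mn}$ as
the space of $m \times n$ matrices.

\begin{definition}
  A matrix $A \in \mathcal{L}^{mn}$ is \emph{badly approximable} if
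  there is a $K > 0$ with
  \begin{displaymath}
    \infnorm{\bq}^m \intdist{\bq A}^n > K \quad \text{for all } \bq
    \in \mathbb{F}[X]^m \setminus \{0\}.
  \end{displaymath}
  The set of such matrices is denoted by $\mathfrak{B}(m,n)$.
\end{definition}

The corresponding set of real matrices has full Hausdorff dimension,
by Jarn\'ik \cite{jarnik} for $m=n=1$ and by Schmidt \cite{schmidt} in
general. Schmidt used his $(\alpha,\beta)$-games. Other proofs in the
real case use dynamics on the space of lattices (Kleinbock and
Margulis \cite{km}, Simmons \cite{simmons}), and Wu \cite{wu} recently
combined games with quantitative non-divergence to show that the set
is winning for arbitrary weights. Over $\mathcal{L}$, the case $m=n=1$
is due to Niederreiter and Vielhaber \cite{nv}, and simultaneous
approximation is treated by Kristensen, Thorn and Velani \cite{ktv}.
The general case was settled by Kristensen \cite{kristensen}, who
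adapted Schmidt's argument with the help of Mahler's geometry of
numbers.

Recall that the Hausdorff $s$-measure $\mathcal{H}^s(E)$ of $E
\subseteq \mathcal{L}^{mn}$ is the limit as $\delta \to 0$ of $\inf
\sum_i \rho_i^s$, taken over countable covers of $E$ by balls of radii
$0 < \rho_i < \delta$, and that $\hdim(E) = \inf\{s \geq 0 :
\mathcal{H}^s(E) = 0\}$. We give a new proof of the main theorem of
\cite{kristensen}.

\begin{theorem}[Kristensen]
  \label{thm:main}
  For every finite field $\mathbb{F}$ and all $m, n \geq 1$,
  \begin{displaymath}
    \hdim(\mathfrak{B}(m,n)) = mn.
  \end{displaymath}
\end{theorem}

We choose the coefficients of $A$ in blocks of a fixed length, and
require that a certain square system of linear equations over
$\mathbb{F}$ be non-singular at the end of each block. We show that a
proportion at least $k^{-(m+n)}$ of the choices for the next block are
then admissible, \emph{however long the blocks are}. Long blocks
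therefore cost arbitrarily little dimension. The proof assumes none of
the results cited. It bypasses, and does not reprove, the intermediate
result of \cite{kristensen} that $\mathfrak{B}(m,n)$ is a winning set.

Three ingredients have precedents. The plan of building a Cantor set
from returns to a fixed good set at long, equal intervals is that of
Kleinbock and Margulis \cite{km}, who obtain the returns from mixing.
The linear systems below, whose matrices are of block Hankel type,
were used by L\^e and Vaaler \cite{lv} to construct strongly badly
approximable matrices over an infinite field of coefficients. Finally,
Elkies \cite[Proposition 2]{elkies} detects the singularity of a
scalar Hankel matrix by comparing its kernel with that of a
neighbouring one, and Dwivedi and Grinberg \cite{dg} average his
identity with some initial entries fixed. Our inequality
\eqref{eq:detect} is a cruder relative of that identity, valid for all
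$m$ and $n$.

In section \ref{sec:notation}, we introduce the linear systems and
relate them to $\mathfrak{B}(m,n)$. The admissible blocks are counted
in section \ref{sec:count}. In section \ref{sec:dimension}, we deduce
Theorem \ref{thm:main} by the usual mass distribution argument.

\section{Notation and preliminary observations}
\label{sec:notation}

Put $d = m+n$. For integers $a, b \geq 0$, let
\begin{displaymath}
  P_a = \left\{\bq \in \mathbb{F}[X]^m : \infnorm{\bq} < k^a\right\},
\end{displaymath}
a vector space of dimension $ma$ over $\mathbb{F}$, and let $\pi_b :
\mathcal{L}^n \to \mathbb{F}^{nb}$ be the $\mathbb{F}$-linear map which
lists the coefficients of $X^{-1}, \dots, X^{-b}$. For $A \in
\mathcal{L}^{mn}$, we set
\begin{displaymath}
  V_A(a,b) = \left\{\bq \in P_a : \pi_b(\bq A) = 0\right\}
  = \left\{\bq \in P_a : \intdist{\bq A} < k^{-b}\right\}.
\end{displaymath}

\begin{definition}
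  Let $t \geq 0$ be an integer. A matrix $A$ is \emph{$t$-regular} if
  $V_A(nt,mt) = \{0\}$. A \emph{ball of level $t$} is a set of the
  form $\{A : \infnorm{A - A_0} < k^{-dt}\}$ with $A_0 \in I^{mn}$. It
  is \emph{regular} if all its elements are $t$-regular.
\end{definition}

Thus a ball of level $t$ is obtained by prescribing the coefficients
of $X^{-1}, \dots, X^{-dt}$ in $A \in I^{mn}$, and it is the disjoint
union of $k^{mndT}$ balls of level $t+T$. The only ball of level $0$
is $I^{mn}$, which is regular since $P_0 = \{0\}$.

If $A$ and $A'$ lie in the same ball of level $t$ and $\bq \in
P_{nt}$, then $\infnorm{\bq A - \bq A'} < k^{nt-dt} = k^{-mt}$, so that
$\pi_{mt}(\bq A) = \pi_{mt}(\bq A')$. Hence a ball of level $t$ is
regular as soon as one of its elements is $t$-regular.

\begin{lemma}
  \label{lem:bad}
  Let $T \geq 1$ be an integer. If $A$ is $jT$-regular for all $j \geq
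  1$, then $A \in \mathfrak{B}(m,n)$.
\end{lemma}

\begin{proof}
  Given $\bq \in \mathbb{F}[X]^m \setminus \{0\}$, take $j \geq 1$
  with $k^{n(j-1)T} \leq \infnorm{\bq} < k^{njT}$. As $A$ is
  $jT$-regular, $\intdist{\bq A} \geq k^{-mjT}$. Therefore
  $\infnorm{\bq}^m \intdist{\bq A}^n \geq k^{-mnT}$.
\end{proof}

\section{The number of regular balls}
\label{sec:count}

Throughout this section, $B$ is a regular ball of level $t$. We choose
$A \in B$ at random, taking the coefficients not prescribed by $B$ to
be independent and uniformly distributed in $\mathbb{F}$. In other
words, we use the normalised Haar measure on $B$. Probability and
expectation are denoted by $\mathbb{P}$ and $\mathbb{E}$.

\begin{lemma}
  \label{lem:mean}
  For all integers $a, b \geq 0$,
  \begin{displaymath}
    \mathbb{E}\, \# V_A(nt+a, mt+b) = 1 + (k^{ma} - 1)\, k^{-nb}.
  \end{displaymath}
\end{lemma}

\begin{proof}
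  Suppose first that $b = 0$. For each $A \in B$, the map $\bq \mapsto
  \pi_{mt}(\bq A)$ is injective on $P_{nt}$, which has dimension
  $mnt$. It therefore maps $P_{nt}$, and hence also $P_{nt+a}$, onto
  $\mathbb{F}^{mnt}$. Its kernel in $P_{nt+a}$ thus has dimension
  $ma$, that is,
  \begin{equation}
    \label{eq:kernel}
    \# V_A(nt+a, mt) = k^{ma} \quad \text{for every } A \in B.
  \end{equation}

  For general $b$, we claim that every non-zero $\bq \in
  \mathbb{F}[X]^m$ satisfies
  \begin{equation}
    \label{eq:shift}
    \mathbb{P}\big(\pi_{mt+b}(\bq A) = 0\big) = k^{-nb}\,
    \mathbb{P}\big(\pi_{mt}(\bq A) = 0\big).
  \end{equation}
  If $\bq \in P_{nt}$, both sides vanish because $B$ is regular.
  Otherwise, $\bq$ has a coordinate with $\norm{q_i} \geq k^{nt}$.
  Given $\mathbf{c} = (\mathbf{c}_1, \dots, \mathbf{c}_b) \in
  (\mathbb{F}^n)^b$, put
  \begin{displaymath}
    \mathbf{y} = \mathbf{c}_1 X^{-mt-1} + \dots + \mathbf{c}_b
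    X^{-mt-b},
  \end{displaymath}
  and add $\mathbf{y}/q_i$ to the $i$th row of $A$. Since
  $\infnorm{\mathbf{y}/q_i} < k^{-dt}$, this translation maps $B$ onto
  itself and preserves $\mathbb{P}$. It adds $\mathbf{y}$ to $\bq A$,
  so it carries the event $\pi_{mt+b}(\bq A) = 0$ onto the event
  $\pi_{mt+b}(\bq A) = (0, \mathbf{c})$. As $\mathbf{c}$ varies, these
  $k^{nb}$ equally likely events partition the event $\pi_{mt}(\bq A)
  = 0$. This proves \eqref{eq:shift}.

  Summing \eqref{eq:shift} over the non-zero $\bq \in P_{nt+a}$ and
  using \eqref{eq:kernel}, we obtain the lemma.
\end{proof}

\begin{theorem}
  \label{thm:count}
  For every integer $T \geq 1$, the ball $B$ contains at least
  $k^{d(mnT-1)}$ regular balls of level $t+T$.
\end{theorem}

\begin{proof}
  For $A \in B$, consider the finite sets
  \begin{displaymath}
    V = V_A(nt+nT,\, mt+mT), \qquad V' = V_A(nt+nT-1,\, mt+mT+1).
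  \end{displaymath}
  Clearly $V' \subseteq V$. Also $XV' \subseteq V$, since
  $\infnorm{X\bq} = k \infnorm{\bq}$ and $\intdist{X \bq A} \leq k
  \intdist{\bq A}$. If $V \neq \{0\}$, an element of $V$ of largest
  norm therefore cannot lie in $V'$. Hence $\#V - \#V'$ is never
  negative, and it is at least $1$ when $V \neq \{0\}$. Consequently,
  \begin{equation}
    \label{eq:detect}
    \mathbb{P}(V \neq \{0\}) \leq \mathbb{E}\,\#V - \mathbb{E}\,\#V'.
  \end{equation}
  By Lemma \ref{lem:mean} with $(a,b) = (nT, mT)$ and with $(a,b) =
  (nT-1, mT+1)$, the right hand side equals
  \begin{displaymath}
    \left(1 - k^{-mnT}\right) - \left(k^{-d} - k^{-mnT-n}\right)
    < 1 - k^{-d}.
  \end{displaymath}
  So $A$ is $(t+T)$-regular with probability at least $k^{-d}$. This
  probability is the proportion of regular balls among the $k^{mndT}$
  balls of level $t+T$ in $B$.
\end{proof}

\section{The Hausdorff dimension of $\mathfrak{B}(m,n)$}
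\label{sec:dimension}

It remains to assemble the regular balls into a Cantor set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Fix an integer $T \geq 1$, and put
  \begin{displaymath}
    r = k^{-dT}, \qquad s = mn - \frac{1}{T}, \qquad N = k^{d(mnT-1)} =
    r^{-s}.
  \end{displaymath}
  We first select the regular ball $I^{mn}$. Inside each selected ball
  of level $jT$, we select exactly $N$ regular balls of level
  $(j+1)T$, as Theorem \ref{thm:count} allows. Let $E$ be the set of
  matrices which lie in a selected ball of level $jT$ for every $j$.
  By Lemma \ref{lem:bad}, $E \subseteq \mathfrak{B}(m,n)$.

  Passing at each stage to one of the $N$ selected sub-balls,
  uniformly at random, gives a nested sequence of balls. As
  $\mathcal{L}$ is complete, they shrink to a point of $E$. The
  distribution $\nu$ of this point is a probability measure on $E$
  which gives mass $N^{-j} = r^{js}$ to each selected ball of level
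  $jT$.

  Let $U$ be any ball of radius $\rho \in (0,1)$, and take $j \geq 0$
  with $r^{j+1} \leq \rho < r^j$. By the non-Archimedean property, any
  two points of $U$ are at distance less than $r^j = k^{-djT}$. So $U$
  meets at most one ball of level $jT$, and
  \begin{displaymath}
    \nu(U) \leq r^{js} \leq r^{-s} \rho^s.
  \end{displaymath}
  If balls $U_i$ of radii $\rho_i < 1$ cover $E$, it follows that
  $\sum_i \rho_i^s \geq r^s \sum_i \nu(U_i) \geq r^s$. Thus
  $\mathcal{H}^s(E) > 0$, and
  \begin{displaymath}
    \hdim(\mathfrak{B}(m,n)) \geq \hdim(E) \geq mn - \frac{1}{T}.
  \end{displaymath}
  Letting $T \to \infty$ gives $\hdim(\mathfrak{B}(m,n)) \geq mn$.

  For the reverse inequality, note that for every $t$, the set
  $I^{mn}$ is covered by $k^{mndt}$ balls of radius $k^{-dt}$. Hence
  it has dimension at most $mn$, and so does $\mathcal{L}^{mn}$, which
  is a countable union of its translates.
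\end{proof}

\begin{thebibliography}{99}

\bibitem{dg}
  \textsc{O.~D. Dwivedi and D.~Grinberg}, \textit{On the rank of
    Hankel matrices over finite fields}, arXiv:2109.05415 (2021).

\bibitem{elkies}
  \textsc{N.~D. Elkies}, \textit{On finite sequences satisfying linear
    recursions}, New York J. Math. \textbf{8} (2002), 85--97.

\bibitem{jarnik}
  \textsc{V.~Jarn\'ik}, \textit{Zur metrischen Theorie der
    diophantischen Approximationen}, Prace Mat.-Fiz. (1928--1929),
  91--106.

\bibitem{km}
  \textsc{D.~Y. Kleinbock and G.~A. Margulis}, \textit{Bounded orbits
    of nonquasiunipotent flows on homogeneous spaces}, Amer. Math.
  Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

\bibitem{kristensen}
  \textsc{S.~Kristensen}, \textit{Badly approximable systems of linear
    forms over a field of formal series}, J. Th\'eor. Nombres Bordeaux
  \textbf{18~(2)} (2006), 421--444; arXiv:math/0306377.

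\bibitem{ktv}
  \textsc{S.~Kristensen, R.~Thorn and S.~Velani}, \textit{Diophantine
    approximation and badly approximable sets}, Adv. Math.
  \textbf{203} (2006), 132--169.

\bibitem{lv}
  \textsc{T.~H. L\^e and J.~D. Vaaler}, \textit{Strongly badly
    approximable matrices in fields of power series}, arXiv:1311.0896
  (2013).

\bibitem{nv}
  \textsc{H.~Niederreiter and M.~Vielhaber}, \textit{Linear complexity
    profiles: Hausdorff dimensions for almost perfect profiles and
    measures for general profiles}, J. Complexity \textbf{13~(3)}
  (1997), 353--383.

\bibitem{schmidt}
  \textsc{W.~M. Schmidt}, \textit{Badly approximable systems of linear
    forms}, J. Number Theory \textbf{1} (1969), 139--154.

\bibitem{simmons}
  \textsc{D.~Simmons}, \textit{A Hausdorff measure version of the
    Jarn\'ik--Schmidt theorem in Diophantine approximation},
  arXiv:1509.03885 (2015).

\bibitem{wu}
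  \textsc{C.~Wu}, \textit{$\mathbf{Bad}(\mathbf{r};\mathbf{s})$ is
    hyperplane absolute winning}, arXiv:2609.22016 (2026).

\end{thebibliography}

\end{document}
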